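\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\cut}{\mathbin{\downarrow}}

\begin{document}

\title[Graded Sets and Forcing Square]{Graded Sets and Forcing Square at an Arbitrary Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{Graded set. Side conditions of many sizes. Finite conditions. Square sequence.}

\begin{abstract}
We develop finite side conditions in which models of all sizes below a given cardinal
may occur together. Assuming GCH, we use them to add a $\Box_\kappa$-sequence with
finite conditions for any uncountable cardinal $\kappa$, regular or singular.
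The forcing is strongly proper and preserves all cofinalities and GCH.
It is $\kappa^+$-c.c.\ when $\kappa$ is regular.
\end{abstract}

\maketitle

Krueger \cite{krueger} used coherent adequate sets to define a strongly proper,
$\omega_2$-c.c.\ forcing poset which adds a $\Box_{\omega_1}$-sequence with finite
conditions, assuming $2^\omega = \omega_1$ and $2^{\omega_1} = \omega_2$.
Krueger and Mota \cite{km} showed that this can be done while preserving CH.
The first poset for adding $\Box_{\omega_1}$ with finite conditions is due to
Dolinar and D\v zamonja \cite{dd}, and another was found by Neeman \cite{neeman}.

Our main result, Theorem \ref{main}, replaces $\omega_1$ by an arbitrary uncountable
cardinal $\kappa$. If $2^\mu = \mu^+$ for all infinite $\mu \le \kappa$, then
$\Box_\kappa$ can be forced with finite conditions by a strongly proper poset which
preserves all cofinalities and the continuum function, and which is
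$\kappa^+$-c.c.\ if $\kappa$ is regular. As in \cite{krueger}, the clubs of the
sequence are built from finite pieces. We also show that, relative to large cardinals,
the theorem is false without any assumption on cardinal arithmetic, and that the
chain condition cannot be extended to all singular $\kappa$.

As far as we know, a cardinal preserving forcing with finite conditions for
$\Box_\kappa$ is new for every $\kappa > \omega_1$. The difficulty is that many cardinals
must be preserved at once. Side conditions with two sizes of models are well
developed \cite{neeman, gallart}, but the natural version for three sizes
breaks down; see Section 2 of \cite{ak}. (In a different setting, systems of models of
many sizes appear in Gitik's short extender forcing \cite{gitik}.)
Our solution is to require of a model only that it be strongly generic, in the sense of
Mitchell \cite{mitchell}, after all smaller models have been deleted from the condition.
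Everything that the smaller models can demand lies in a small set. We reflect that whole
set into the model, and from then on meet each demand both in the set and in its copy.
For uncountable models this gives ordinary genericity, which is all that we need.

Other ways of adding squares above $\omega_1$ are known. Jensen's poset uses
initial segments of the sequence. It becomes strongly proper when preceded by
$\omega_1$ Cohen reals, by a lemma of Gilton and Neeman (see Lemma 3.2 of \cite{lm}),
but it is not $\kappa^+$-c.c. Hayut, Rinot, and You \cite{hry} construct
$\kappa^+$-Souslin trees which add $\Box_\kappa$ under additional combinatorial
hypotheses, for example $\kappa^{<\kappa} = \kappa$ together with diamond on the
ordinals below $\kappa^+$ of cofinality $\kappa$.

\bigskip

No knowledge of adequate sets is assumed. Isomorphic models as side conditions were
introduced by Todor\v cevi\'c \cite{todor}; see also \cite{am}. Our proof that GCH is
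preserved adapts the argument with two isomorphic models from \cite{km}.
Defining conditions recursively, by asking for genericity over posets already defined,
is an idea used by Asper\'o and Mota \cite{am} and by Asper\'o and Schindler \cite{as}.
The doubling operation in Lemma \ref{double} is modeled on the successor step of a
simplified morass \cite{velleman}.

\section{Fragments}

This section describes the finite approximations to the square sequence and two ways of
combining them. In Sections 1--4, $\kappa$ is an uncountable cardinal,
$\lambda = \kappa^+$, and $2^\mu = \mu^+$ for all infinite $\mu \le \kappa$.

Let $H = H(\lambda)$ and fix a bijection $e : \lambda \to H$. A \emph{model} is an
elementary substructure of $(H,\in,e)$ of size less than $\kappa$. We write
$\delta_M = \sup(M \cap \lambda)$. A \emph{pair} is an ordered pair
$n = \langle M, M' \rangle$ of isomorphic models, which may be equal.
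Its \emph{size} is $|M|$, its \emph{height} is $\max\{\delta_M,\delta_{M'}\}$, and
$\tau_n$ denotes the unique isomorphism from $M$ to $M'$.

An \emph{entry} is a sequence $\langle \alpha, t, l, n \rangle$, where
$t \le \alpha < \lambda$, $l < \kappa$, and $n$ is either $\emptyset$ or a pair of
height at most $\alpha$. We call $\alpha$, $t$, and $l$ the \emph{position},
\emph{pointer}, and \emph{label} of the entry. If $n \ne \emptyset$, the entry
\emph{carries} $n$. Let $a_\alpha = \langle \alpha,0,0,\emptyset \rangle$.

A set $x$ of entries is \emph{symmetric} if $\tau_n[x \cap M] = x \cap M'$ whenever an
entry of $x$ carries $n = \langle M,M' \rangle$. Symmetric sets are closed under
intersections. So if $x \cup y$ is contained in a symmetric set, then it is contained in a
least one, which we denote by $x * y$.

The entries belonging to the models of a pair lie below any entry which carries that pair.
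Hence initial segments of symmetric sets are symmetric, and $x * y$ has no position
above all the positions in $x \cup y$. Also, if we adjoin to $x \cup y$ some entries which
carry nothing and lie above all of its positions, then the effect on $x * y$ is just to adjoin
the same entries. We use these facts without comment.

For $\alpha < \lambda$, let $b(\alpha) = \kappa$ if $\kappa$ is regular, and
$b(\alpha) = \max\{\omega,\cf(\alpha)\}$ if $\kappa$ is singular.

\begin{definition}
A \emph{fragment} is a nonempty finite symmetric set $x$ of entries with distinct
positions such that:
\begin{enumerate}
\item the last entry of $x$ has label $0$;
\item if $\gamma < \alpha$ are consecutive positions in $x$, then the label at
$\gamma$ is less than $b(\alpha)$.
\end{enumerate}
\end{definition}

Let $d_x$ be the set of positions in $x$ and $\tp(x) = \max(d_x)$. For $\gamma \in d_x$,
let $t(\gamma)$ and $l(\gamma)$ be the pointer and label at $\gamma$. For
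$c \subseteq d_x$, let $c \cut i = \{ \eta \in c : l(\eta) < i \}$.

Define the \emph{thread} $c^x_\xi \subseteq d_x \cap \xi$ by recursion on
$\xi < \lambda$. It is empty if $d_x \cap \xi$ is empty, and otherwise
$$
c^x_\xi = \{ \gamma \} \cup ( c^x_{t(\gamma)} \cut l(\gamma) ), \quad
\text{where } \gamma = \max(d_x \cap \xi).
$$
Thus $c^x_\xi$ depends only on the set of entries of $x$ below $\xi$.
By induction on $\xi$, the labels increase strictly along $c^x_\xi$, and
\begin{equation}\label{pointer}
c^x_\xi \cap \gamma = c^x_{t(\gamma)} \cut l(\gamma) \quad
\text{for all } \gamma \in c^x_\xi.
\end{equation}

For sets of positions $c$ and $c'$ in a fragment, write $c \preceq c'$ if for every
$\eta \in c \setminus c'$ there is $\eta' \in c'$ with $\eta' > \eta$ and
$l(\eta') < l(\eta)$. This relation is transitive, and it implies
$c \cut i \preceq c' \cut i$. For fragments $x$ and $y$, let $x \sqsubseteq y$ mean that
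$x \subseteq y$ and $c^x_\alpha \preceq c^y_\alpha$ for all $\alpha \in d_x$.
Then $\sqsubseteq$ is a partial order.

\begin{definition}
A family $F$ of fragments is \emph{closed} if for all $x, y \in F$ with
$\tp(y) \in d_x$, the set $x * y$ exists and belongs to $F$, and
$x, y \sqsubseteq x * y$. A family is \emph{legal} if it is contained in a closed family.
\end{definition}

If $\{x,y\}$ is legal and $x \subseteq y$, then $x \sqsubseteq y * x = y$.
The members of a closed family with top below a given ordinal form a closed family.

The first lemma allows us to put a new entry on top of a fragment, and to
redirect a thread to that entry.

\begin{lemma}\label{cap}
Let $\gamma < \delta < \lambda$, let $E$ be a closed family whose members have top
below $\gamma$, and let $x \in E$.
\begin{enumerate}
\item The family $E \cup \{ x \cup \{a_\delta\} \}$ is legal.
\item Suppose that $a_{\delta'} \in x$ and $i < b(\delta)$, and let
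$g = \langle \gamma,\delta',i,\emptyset \rangle$. Let $Y$ consist of the sets
$y \cup \{a_\delta\}$ such that all positions in $y$ are below $\delta'$,
$y \cup \{a_{\delta'}\} \in E$, and the last label in $y$, if there is one, is less
than $i$. Then $E \cup Y \cup \{ x \cup \{g,a_\delta\} \}$ is legal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U = \{ u \in E : x \subseteq u, \ \tp(u) = \tp(x) \}$. For $u \in U$, define
$\hat u = u \cup \{a_\delta\}$ in case (1) and $\hat u = u \cup \{g,a_\delta\}$ in
case (2). Since the last label of $u$ is $0$, $\hat u$ is a fragment whose thread at
the first new position is $\{\tp(x)\}$. In case (2) we also have
$$
c^{\hat u}_\delta = \{\gamma\} \cup (c^u_{\delta'} \cut i).
$$
So $u \sqsubseteq \hat u$, and $u \sqsubseteq u_1$ implies
$\hat u \sqsubseteq \hat u_1$ for $u, u_1 \in U$. If $w \in E$ and
$\tp(w) \in d_{\hat u}$, then $u * w \in U$ and $\hat u * w = \widehat{u * w}$.
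Likewise $\hat u * \hat u_1 = \widehat{u * u_1}$. Therefore
$E \cup \{ \hat u : u \in U \}$ is closed. This proves (1).

For (2) we show that this family remains closed when $Y$ is added. For
$v = y \cup \{a_\delta\}$ in $Y$, let $v' = y \cup \{a_{\delta'}\}$. Then $v$ is a
fragment, since $i < b(\delta)$. Its threads at the positions of $y$ are those of $v'$,
and $c^v_\delta = c^{v'}_{\delta'}$.

Let $v, v_1 \in Y$, and let $w \in E$ with $\tp(w) \in d_v$. The last entry of $v' * w$
below $\delta'$ is that of $v'$, and the last entry of $v' * v_1'$ below $\delta'$ is
that of $v'$ or of $v_1'$. Hence $v * w$ and $v * v_1$ are in $Y$, with
$(v * w)' = v' * w$ and $(v * v_1)' = v' * v_1'$. The required instances of
$\sqsubseteq$ follow from those in $E$.

Finally, let $u \in U$ and $v \in Y$. Then $u_1 := u * v'$ is in $U$, and
$\hat u * v = v * \hat u = \hat u_1$ because $a_{\delta'} \in u$. We know that
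$\hat u \sqsubseteq \hat u_1$ and $v' \sqsubseteq u_1$. Moreover
$$
c^v_\delta = c^{v'}_{\delta'} \cut i \preceq c^{u_1}_{\delta'} \cut i
\subseteq c^{\hat u_1}_\delta.
$$
So $v \sqsubseteq \hat u_1$.
\end{proof}

The second lemma joins a fragment to an isomorphic copy of itself. It will yield
the chain condition.

\begin{lemma}\label{double}
Assume that $\kappa$ is regular. Let $n = \langle S,S' \rangle$ be a pair with
$S \cap \kappa = S' \cap \kappa = i \in \kappa$, and write $\sigma = \tau_n$ and
$\gamma = \delta_{S'}$. Suppose that $\delta \in S \cap \lambda$, $\gamma < \delta$,
and $\sigma$ fixes every ordinal in $S \cap \delta$ and every entry in $S$ with position
below $\delta$. For a fragment $y \in S$ let
$$
y^* = y \cup \sigma(y) \cup \{ \langle \gamma,\sigma(\delta),i,\emptyset \rangle, \
\langle \delta_S,0,0,n \rangle \}.
$$
If $F \subseteq S$, both $F$ and $\sigma[F]$ are closed, and $x \in F$, then
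$F \cup \sigma[F] \cup \{x^*\}$ is legal.
\end{lemma}

\begin{proof}
Let $\delta' = \sigma(\delta)$, so that $S \cap \delta \subseteq \delta' < \gamma$.
Let $U = \{ y \in F : \tp(y) = \tp(x) \}$. We prove that
$F \cup \sigma[F] \cup \{ y^* : y \in U \}$ is closed.

Let $y \in U$. In increasing order, $y^*$ consists of the part of $y$ below $\delta$,
which is also the part of $\sigma(y)$ below $\delta'$, then the rest of $\sigma(y)$, the
entry at $\gamma$, the rest of $y$, and the entry at $\delta_S$. We have
$y^* \cap S = y$ and $y^* \cap S' = \sigma(y)$. The models in pairs carried by $y$ are
subsets of $S$, and those in pairs carried by $\sigma(y)$ are subsets of $S'$.
So $y^*$ is symmetric, and hence is a fragment.

For $\xi \le \gamma$ we have $c^{y^*}_\xi = c^{\sigma(y)}_\xi$, and this equals
$c^y_\xi$ if $\xi \le \delta'$. For $\delta \le \xi \le \delta_S$ we claim that
\begin{equation}\label{threads}
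c^{y^*}_\xi =
\begin{cases}
c^y_\xi \cup \{\gamma\} & \text{if } d_y \cap [\delta,\xi) = \emptyset, \\
c^y_\xi & \text{otherwise.}
\end{cases}
\end{equation}
The first case holds because all labels in $y$ are less than $i$. In the second case
let $\eta = \max(d_y \cap \xi)$. Since $t(\eta) \in S$, either $t(\eta) < \delta'$ or
$t(\eta) \ge \delta$. By induction, the threads of $y$ and $y^*$ at $t(\eta)$ differ at
most by $\gamma$, whose label $i$ is greater than $l(\eta)$. The claim follows.

In particular $y, \sigma(y) \sqsubseteq y^*$. Next we check that $y \sqsubseteq v$
implies $y^* \sqsubseteq v^*$ for $y, v \in U$. At positions below $\gamma$, use
$\sigma(y) \sqsubseteq \sigma(v)$. At $\gamma$ and at $\delta_S$ the threads of $y^*$
and $v^*$ are equal, since $y$ and $v$ have the same top, with label $0$.
Let $\alpha \in d_y \setminus \delta$. By (\ref{threads}),
$c^y_\alpha \preceq c^v_\alpha \subseteq c^{v^*}_\alpha$, so only $\gamma$ needs
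attention. If $\gamma \notin c^{v^*}_\alpha$, then $\max(d_v \cap \alpha)$ is a member
of $c^{v^*}_\alpha$ above $\gamma$ with label less than $i$, as required.

It remains to compute $*$. Let $y \in U$ and $w \in F$. If $\tp(w)$ or $\tp(\sigma(w))$
is in $d_{y^*}$, then $\tp(w) \in d_y$, so $y * w \in U$. Since an entry of $y^*$
carries $n$, a symmetric set containing $y^*$ and one of $w$, $\sigma(w)$ must
contain $y * w$ and its image under $\sigma$. So
$y^* * w = y^* * \sigma(w) = (y * w)^*$. Similarly $y^* * v^* = (y * v)^*$ for
$v \in U$. In these cases the previous paragraph gives the required instances of
$\sqsubseteq$. Finally, consider a member of $F$ and a member of $\sigma[F]$ such that
the top of one is a position of the other. That top lies in $S \cap \delta$, so the
fragment with that top belongs to both $F$ and $\sigma[F]$. Thus the two fragments lie in a
single closed family.
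\end{proof}

\section{Graded Sets}

We now define the side conditions. An \emph{atom} is a fragment or a pair. The height of
a fragment is its top. For a model $M$, let $B(M)$ consist of the atoms in $M$ together
with all fragments of the form $y \cup \{a_{\delta_M}\}$, where $y \in M$. Let $A(M)$ be
the result of removing from $B(M)$ the pairs of size less than $|M|$.

Given a pair $n = \langle M,M' \rangle$, extend $\tau_n$ to $B(M)$ by letting
$\tau_n(y \cup \{a_{\delta_M}\}) = \tau_n(y) \cup \{a_{\delta_{M'}}\}$. For finite
$w \subseteq B(M)$ let
$$
n[w] = w \cup \tau_n[w].
$$
An atom in $n[w]$ has height at most that of $n$, and strictly less if it is a pair.

The next definition refers to a family $R_n$ of finite subsets of $A(M)$ for each pair
$n = \langle M,M' \rangle$. These families are specified by recursion immediately
afterwards. If $\C$ is a family of finite sets of atoms, a \emph{reduction of $p$ to $n$
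in $\C$} is a set $\bar p \in R_n$ such that $p \cup n[w] \in \C$ whenever
$\bar p \subseteq w \in R_n$.

\begin{definition}\label{good}
A family $\C$ of finite sets of atoms is \emph{good} if for all $p \in \C$:
\begin{enumerate}
\item every subset of $p$ is in $\C$;
\item the set of fragments in $p$ is legal;
\item if $n$ has least size among the pairs in $p$, then $p$ has a reduction to $n$
in $\C$.
\end{enumerate}
A set is \emph{graded} if it belongs to a good family. Let $\Q$ be the family of all
graded sets.
\end{definition}

By recursion on the height of $n = \langle M,M' \rangle$, let $R_n$ consist of those
$w \subseteq A(M)$ which belong to a good family involving only pairs of smaller height
than $n$.

A union of good families is good, so $\Q$ is the largest good family. Reductions are
taken in $\Q$ unless we say otherwise. A good family remains good if we keep only the
members whose pairs have height below a given ordinal. It follows that
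$$
R_n = \{ w \in \Q : w \subseteq A(M) \}.
$$
Every finite legal set of fragments is graded. If $\bar p$ is a reduction of $p$, then
$p \cup \bar p$ is graded.

\begin{lemma}\label{add}
Let $\gamma \le \lambda$, let $p$ be a graded set of atoms of height less than $\gamma$,
and let $Z$ be a finite set of fragments. Suppose that $E \cup Z$ is legal for every
closed family $E$ of fragments with tops below $\gamma$ which contains the fragments in
$p$. Then $p \cup Z$ is graded.
\end{lemma}

\begin{proof}
Let $\C$ consist of all subsets of sets $r \cup Z$, where $r$ is a graded set of atoms of
height less than $\gamma$ containing the fragments in $p$. We show that $\C$ is good.
Requirements (1) and (2) are clear. For (3), let $u \subseteq r \cup Z$ and let $m$ be a
pair of least size in $u$. By deleting pairs from $r$, we may assume that $r$ and $u$
have the same pairs. Let $\bar r$ be a reduction of $r$ to $m$. If
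$\bar r \subseteq w \in R_m$, then $r \cup m[w]$ is graded and its atoms have height
less than $\gamma$. So $u \cup m[w] \in \C$.
\end{proof}

In particular, if $x$ and $y$ are fragments in a graded set $p$ and $\tp(y) \in d_x$, then
$p \cup \{x * y\}$ is graded.

Let $\HH$ be the expansion of $(H,\in,e)$ by predicates for the set of models and for
$\Q$. The notions of atom and reduction, and the maps $n \mapsto \tau_n$,
$n \mapsto R_n$, and $M \mapsto B(M)$, are definable in $\HH$.

Let $\nu \le \kappa$ be regular and uncountable. A \emph{$\nu$-map} is an elementary
embedding $\pi : S \to \HH$ such that $S \prec \HH$, $\nu \in S$, $S \cap \nu \in \nu$,
and $\pi$ is the identity on $S \cap (\nu+1)$. If $a \in S$ and $|a| < \nu$, then
$a \subseteq S$ and $\pi(a) = \pi[a]$. If $a \in S$ and $|a| \ge \nu$, then
$|\pi(a)| \ge \nu$.

The following lemma is the reason that small models may be ignored when we
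amalgamate over a large one.

\begin{lemma}\label{copy}
Let $\pi : S \to \HH$ be a $\nu$-map. Let $B$ consist of the atoms in $S$ and possibly
some further fragments, and suppose that $\pi$ has been extended so as to send these to
sets of entries. Let $s \subseteq B$ contain no pair of size less than $\nu$, and let $Z$
be a finite set of atoms. Let $\C$ consist of all subsets of the sets
$$
p \cup \pi[p] \cup Z, \quad \text{where } p \in \Q \text{ and } s \subseteq p \subseteq B.
$$
Suppose that $u \in \C$, $m$ is a pair of least size in $u$, this size is less than
$\nu$, and $m \notin Z$. Then $u$ has a reduction to $m$ in $\C$.
\end{lemma}

\begin{proof}
Let $\mu$ be the size of $m$, and let $p$ witness that $u \in \C$. Neither the pairs in
$p$ of size less than $\mu$ nor their images are in $u$, and these pairs are not in $s$.
So we may delete them from $p$. Now $m$ is equal to $k$ or $\pi(k)$ for some pair
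$k \in p$ of size $\mu$, and $k$ has least size in $p$. Fix a reduction $\bar p$ of $p$
to $k$.

The set $R_k$ is in $S$ and has size less than $\nu$. So $R_k \subseteq S$ and
$R_{\pi(k)} = \pi[R_k]$. Suppose that $\bar p \subseteq w \in R_k$. Then
$r := p \cup k[w]$ is graded and $s \subseteq r \subseteq B$. The set
$r \cup \pi[r] \cup Z$ contains $u$, $k[w]$, and $\pi(k[w]) = \pi(k)[\pi(w)]$. Hence
$\bar p$ is a reduction of $u$ to $k$ in $\C$, and $\pi(\bar p)$ is a reduction of $u$ to
$\pi(k)$ in $\C$.
\end{proof}

A pair $n = \langle M,M' \rangle$ is \emph{exact} if $\tau_n : M \to \HH$ is an
$|M|^+$-map.

\begin{lemma}\label{top}
Let $n = \langle M,M' \rangle$ be exact, let $s \subseteq B(M)$ contain no pair of size
at most $|M|$, and let $Z$ be a finite set of fragments. Suppose that $n[p] \cup Z$ is
graded for every graded $p$ with $s \subseteq p \subseteq B(M)$. Then
$n[p] \cup Z \cup \{n\}$ is graded for every such $p$.
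\end{lemma}

\begin{proof}
Let $\C$ consist of all subsets of the sets $n[p] \cup Z \cup \{n\}$. We show that
$\C \cup \Q$ is good. If $u \in \C$ then $u \setminus \{n\}$ is graded. So it suffices to
verify Definition \ref{good}(3) when $n \in u \in \C$. Let $m$ be a pair of least size
in $u$. Its size is at most $|M|$. If $m \ne n$, apply Lemma \ref{copy} with
$\pi = \tau_n$, $B = B(M)$, and $Z \cup \{n\}$ in place of $Z$.

Suppose that $m = n$, and let $p$ witness that $u \in \C$. As in the previous proof, we
may delete from $p$ the pairs of size less than $|M|$. Then $p \in R_n$. If
$p \subseteq w \in R_n$, then $u \cup n[w] \subseteq n[w] \cup Z \cup \{n\}$. So $p$ is a
reduction of $u$ to $n$ in $\C$.
\end{proof}

\section{Amalgamating Graded Sets}

In this section we amalgamate a graded set with its reflection into an elementary
substructure. Proposition \ref{countable} treats countable substructures and will give
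strong properness. Proposition \ref{uncountable} treats all other regular sizes up to
$\kappa$. Both rely on the next lemma.

\begin{lemma}\label{core}
Let $n = \langle L,L' \rangle$ be a pair of least size in a graded set $p$, let $\bar p$
be a reduction of $p$ to $n$, and let $x \in p$ be a fragment with
$a_{\delta_{L'}} \in x$. Write $\delta = \delta_L$. Suppose that $r \in \Q \cap L$, a
fragment $x' \in r$, and ordinals $\delta' < \gamma < \lambda$ and $i < b(\delta)$ in $L$
satisfy:
\begin{enumerate}
\item the atoms in $r$ have height less than $\gamma$, and the pairs in $r$ have size at
least $|L|$;
\item $a_{\delta'} \in x'$ and $\bar p \cap L \subseteq r$;
\item if $y \in L$ and $y \cup \{a_\delta\} \in \bar p$, then all positions in $y$ are
below $\delta'$ and $y \cup \{a_{\delta'}\} \in r$;
\item the last label of each nonempty $y$ as in (3) is less than $i$.
\end{enumerate}
Let $z = x' \cup \{ \langle \gamma,\delta',i,\emptyset \rangle, a_\delta \}$. Then
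$x^* := x * \tau_n(z)$ is a fragment containing $x \cup \tau_n(x')$, and
$p \cup n[r] \cup \{x^*\}$ is graded.
\end{lemma}

\begin{proof}
By Lemma \ref{cap}(2), the hypothesis of Lemma \ref{add} holds for $r$ and
$Z = (\bar p \setminus L) \cup \{z\}$. So $w := r \cup \bar p \cup \{z\}$ is graded. Since
$w \subseteq A(L)$, we have $w \in R_n$. As $\bar p$ is a reduction, $p \cup n[w]$ is
graded. This set contains $x$ and $\tau_n(z)$, and the top of $\tau_n(z)$ is
$\delta_{L'} \in d_x$. So $x^*$ exists and can be added, by the remark after
Lemma \ref{add}.
\end{proof}

Let $\nu \le \kappa$ be an infinite regular cardinal. We call $L^*$
\emph{$\nu$-suitable} if $L^* \prec H(\theta)$ for a sufficiently large regular $\theta$,
$|L^*| = \nu$, $[L^*]^{<\nu} \subseteq L^*$, and $\nu, \HH \in L^*$. Since
$\nu^{<\nu} = \nu$, any given set belongs to a $\nu$-suitable structure.

We always write $L = L^* \cap H$, and similarly for other letters. Then $L \prec \HH$,
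$\nu \subseteq L$, and $\cf(\delta_L) = \nu$. The cardinal $b(\delta_L)$ is regular and at
least $\nu$, so any subset of $L \cap b(\delta_L)$ of size less than $\nu$ has a strict
upper bound in $L \cap b(\delta_L)$. If $\nu < \kappa$, then $\langle L,L \rangle$ is an
exact pair. If $\nu = \kappa$, then $L \cap \lambda = \delta_L$.

A fragment is \emph{anchored} at a pair $\langle L,L' \rangle$ if it contains
$a_{\delta_L}$ and $a_{\delta_{L'}}$.

\begin{proposition}\label{countable}
Let $L^*$ be $\omega$-suitable. Let $p$ be a graded set containing a pair
$n = \langle L,L' \rangle$ and a fragment $x$ anchored at $n$. Suppose that $D \in L^*$
and $(x,p_1) \in D$ for all graded $p_1 \supseteq p$. Then there is
$(x',p') \in D \cap L$, with $x'$ a fragment and $x' \in p' \in \Q$, which has the
following property. Whenever $p' \subseteq r \in \Q \cap L$ and $x'' \in r$ is a fragment
containing $x'$, there is a fragment $x^* \supseteq x \cup \tau_n(x'')$ such that
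$p \cup n[r] \cup \{x^*\}$ is graded.
\end{proposition}

\begin{proof}
Since $L$ is countable, $p$ has a reduction $\bar p$ to $n$. Let $\delta = \delta_L$ and
$J = \{ y \in L : y \cup \{a_\delta\} \in \bar p \}$. The finite sets $J$ and
$\bar p \cap L$ are in $L$. Consider the following statement about $x'$, $p'$, and
$\delta'$: $(x',p') \in D$, $p'$ is graded, $x'$ is a fragment in $p'$ containing
$a_{\delta'}$, $\bar p \cap L \subseteq p'$, and for each $y \in J$, the positions in $y$
are below $\delta'$ and $y \cup \{a_{\delta'}\} \in p'$. It is true of $x$,
$p \cup \bar p$, and $\delta$. By elementarity it is true of some $x'$, $p'$, and
$\delta'$ in $L$.

Given $r$ and $x''$, choose $\gamma \in L \cap \lambda$ above the heights of the atoms
in $r$, and $i \in L \cap b(\delta)$ above the last labels of the nonempty members
of $J$. Now apply Lemma \ref{core} to $r$ and $x''$.
\end{proof}

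\begin{proposition}\label{uncountable}
Let $L^*$ be $\nu$-suitable, where $\omega < \nu \le \kappa$, and let $x$ be a fragment.
Assume one of the following:
\begin{enumerate}
\item[(a)] $\nu < \kappa$, $n = \langle L,L' \rangle$ is exact, $x$ is anchored at $n$,
$s = \{x,n\}$ is graded, and $\tau = \tau_n$;
\item[(b)] $\nu = \kappa$, $s = \{x\}$, and $\tau$ is the identity on $L$.
\end{enumerate}
Let $c \in H$, and let $D \in L^*$ be a subset of $H$. Then there are a $\nu$-map
$\sigma : S \to \HH$ and a fragment $x^*$ such that:
\begin{enumerate}
\item $c, s \in S$, $\sigma[S] \subseteq L$, and $\sigma[D \cap S] \subseteq D$;
\item $x \cup \tau(\sigma(x)) \subseteq x^*$;
\item $p \cup \tau(\sigma(p)) \cup \{x^*\}$ is graded whenever
$s \subseteq p \in \Q \cap S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta = \delta_L$. Choose $S \prec (\HH,D)$ of size less than $\nu$ with
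$c, s, \nu, \delta \in S$ and $S \cap \nu \in \nu$. Enumerate $S$ as
$\langle v_j : j < \rho \rangle$, where $\rho < \nu$. The complete type of this sequence
in $(\HH,D)$ and the partial function $\{ (j,v_j) : v_j \in L \}$ are subsets of $L^*$ of
size less than $\nu$, and so belong to $L^*$. By elementarity, $L^*$ contains a sequence
$\langle v_j' : j < \rho \rangle$ of the same type which extends that partial function.
Let $\sigma(v_j) = v_j'$. Then $\sigma$ is a $\nu$-map which satisfies (1) and is the
identity on $S \cap L$, and $S' := \sigma[S]$ is a model belonging to $L$. Let
$\delta' = \sigma(\delta)$ and $\gamma = \delta_{S'}$. Then $\gamma \in L$ and
$\delta' < \gamma < \delta$.

First we find a single $x^*$ which satisfies (2), and satisfies (3) for all $p$ having no
pair of size less than $\nu$.

Assume (a). Fix $i \in L \cap b(\delta)$ above $S \cap L \cap b(\delta)$, and let
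$$
z = \sigma(x) \cup \{ \langle \gamma,\delta',i,\emptyset \rangle, a_\delta \}.
$$
Let $s \subseteq p \in \Q \cap S$, where $p$ has no pair of size less than $\nu$; one such
set is $s$. Then $n$ has least size in $p$, so by elementarity $p$ has a reduction
$\bar p \in S$ to $n$. Let $r = \sigma(p \cup \bar p)$, which is in $\Q \cap L$, and let
$x' = \sigma(x)$.

We check the hypotheses of Lemma \ref{core}. The first holds because $r \in S'$ and
$\sigma(\nu) = \nu$. The second holds because $a_\delta \in x$ and $\sigma$ fixes the
members of $\bar p \cap L$. Suppose that $y \in L$ and $y \cup \{a_\delta\} \in \bar p$.
Then $y \in S \cap L$, so $\sigma(y) = y$. Therefore the positions in $y$ are below
$\delta'$ and $y \cup \{a_{\delta'}\} \in r$. The last label of $y$ is in
$S \cap L \cap b(\delta)$, so it is less than $i$. Lemma \ref{core} now shows that
$x^* := x * \tau(z)$ is as required. This fragment does not depend on $p$.

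Assume (b). Then $\kappa$ is regular, $\langle S,S' \rangle$ is a pair with isomorphism
$\sigma$, and $S \cap \kappa = S' \cap \kappa \in \kappa$. Any model $M$ with
$\delta_M < \delta$ is in $L$, because $M = e[M \cap \lambda]$ is a subset of $L$ of size
less than $\kappa$. So every entry with position below $\delta$ is in $L$, and is fixed
by $\sigma$ if it is in $S$. The same is true of the ordinals below $\delta$. Define $x^*$
as in Lemma \ref{double}. If $s \subseteq p \in \Q \cap S$ and $p$ has no pair of size
less than $\kappa$, then $p$ is a legal set of fragments. By elementarity there is a
countable closed family $F \in S$ containing $p$, and $\sigma[F] = \sigma(F)$ is closed
as well. By Lemma \ref{double}, $p \cup \sigma(p) \cup \{x^*\}$ is legal and hence graded.

Now we remove the restriction on $p$, in both cases. The composition
$\pi = \tau \circ \sigma$ is a $\nu$-map. Let $\C$ consist of all subsets of the sets
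$p \cup \pi(p) \cup \{x^*\}$, where $s \subseteq p \in \Q \cap S$. It suffices to show
that $\C \cup \Q$ is good. Let $u \in \C$. By what we have proved, deleting from $u$ the
pairs of size less than $\nu$ leaves a graded set. So the set of fragments in $u$ is
legal, and if $u$ has no such pairs then $u \in \Q$. If $u$ does have such pairs, then
Lemma \ref{copy} provides the required reductions.
\end{proof}

\section{Forcing Square at $\kappa$}

A condition in our poset is a graded set with one distinguished fragment. The square
sequence will be read off from the distinguished fragments alone.

\begin{definition}
Let $\p$ consist of all $(x,p)$, where $p$ is a graded set and $x$ is a fragment in $p$.
Let $(y,r) \le (x,p)$ if $x \subseteq y$ and $p \subseteq r$.
\end{definition}

The poset $\p$ is definable in $\HH$ and has size $\lambda$. By \emph{strongly proper} we
mean that for all large regular $\theta$ and club many countable $L^* \prec H(\theta)$,
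every condition in $\p \cap L^*$ has an extension below which every dense subset of
$\p \cap L^*$ is predense.

\begin{thm}\label{main}
Let $\kappa$ be an uncountable cardinal such that $2^\mu = \mu^+$ for all infinite
$\mu \le \kappa$. Then $\p$ is strongly proper, preserves all cofinalities and the
continuum function, and forces $\Box_\kappa$. If $\kappa$ is regular, then $\p$ is
$\kappa^+$-c.c.
\end{thm}

The rest of the section proves the theorem. Say that a condition $(x,p)$ is
\emph{anchored} at a pair $n$ if $n \in p$ and $x$ is anchored at $n$. This property is
inherited by stronger conditions.

\begin{lemma}\label{extend}
Let $(x,p) \in \p$.
\begin{enumerate}
\item If the atoms in $p$ have height less than $\gamma$, $\gamma < \delta < \lambda$, and
$y = x \cup \{a_\delta\}$, then $(y, p \cup \{y\})$ is a condition.
\item If $\nu < \kappa$, $L^*$ is $\nu$-suitable, and $(x,p) \in L$, then $(x,p)$ has an
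extension anchored at $\langle L,L \rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from Lemmas \ref{cap}(1) and \ref{add}. For (2), apply (1) with
$\delta = \delta_L$. Then $p \cup \{y\}$ is a graded subset of $B(L)$. By
Lemma \ref{top} with $s = Z = \emptyset$, we can add $\langle L,L \rangle$ to it.
\end{proof}

\begin{proposition}
The poset $\p$ is strongly proper.
\end{proposition}

\begin{proof}
Every countable $L^* \prec H(\theta)$ containing $\HH$ is $\omega$-suitable. By
Lemma \ref{extend}(2), it suffices to show that any condition $(x,p)$ anchored at
$\langle L,L \rangle$ is compatible with a member of any dense subset $I$ of
$\p \cap L$. Let $(x',p')$ be given by Proposition \ref{countable} with $D = \p$. Extend
it to $(x'',r) \in I$, and let $x^*$ be as in that proposition. Then
$(x^*, p \cup r \cup \{x^*\})$ extends both $(x,p)$ and $(x'',r)$.
\end{proof}

\begin{lemma}\label{reflect}
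Let $L^*$ be $\nu$-suitable, let $D \in L^*$ be an open subset of $\p$, and let $q \in D$.
\begin{enumerate}
\item If $\nu < \kappa$ and $q$ is anchored at an exact pair $n = \langle L,L' \rangle$,
then there is $q' \in D \cap L$ such that $q$ is compatible with $\tau_n(q')$.
\item If $\nu = \kappa$, then $q$ is compatible with some $q' \in D \cap L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q = (x,p)$. In (1), $\tau_n$ sends conditions to conditions because $n$ is exact.
If $\nu = \omega$, let $q' = (x',p')$ be given by Proposition \ref{countable}, and use its
conclusion with $r = p'$ and $x'' = x'$. If $\nu > \omega$, apply
Proposition \ref{uncountable} with $c = q$ and let $q' = \sigma(q)$. Then
$(x^*, p \cup \tau(\sigma(p)) \cup \{x^*\})$ is a common extension of $q$ and $\tau(q')$.
\end{proof}

\begin{proposition}\label{cover}
For each infinite regular $\nu \le \kappa$, $\p$ forces that the range of any function
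from $\nu$ into the ordinals is covered by a ground model set of size $\nu$. The poset
$\p$ preserves all cofinalities, and it is $\lambda$-c.c.\ if $\kappa$ is regular.
\end{proposition}

\begin{proof}
Suppose that $q_0$ forces that $\dot f$ maps $\nu$ into the ordinals. Fix a
$\nu$-suitable $L^*$ containing $q_0$ and $\dot f$. If $\nu < \kappa$, let
$q_1 \le q_0$ be anchored at $\langle L,L \rangle$, and otherwise let $q_1 = q_0$. By
Lemma \ref{reflect}, any $q \le q_1$ which decides $\dot f(\xi)$ is compatible with a
condition in $L$ which decides $\dot f(\xi)$. So $q_1$ forces that the range of $\dot f$
is contained in $L^*$.

Suppose that a regular cardinal $\rho$ acquires cofinality $\nu < \rho$. Then $\nu$ is
regular in the ground model, so $\nu > \kappa$ by the previous paragraph. Hence
$\rho > \lambda = |\p|$, which is impossible.

Let $\kappa$ be regular and let $I$ be an antichain. Fix a $\kappa$-suitable $L^*$
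containing $I$, and let $D$ be the set of conditions which extend a member of $I$. By
Lemma \ref{reflect}(2), each $q \in I$ is compatible with a member of $D \cap L$, and so
by elementarity with a member of $I \cap L$. Therefore $I \subseteq L$.
\end{proof}

\begin{proposition}
The poset $\p$ preserves the continuum function.
\end{proposition}

\begin{proof}
First let $\mu < \kappa$ be regular and $\nu = \mu^+$. Given a condition $q_0$, fix a
$\nu$-suitable $K^*$ containing it. If $\nu < \kappa$, let $q_1 \le q_0$ be anchored at
$\langle K,K \rangle$, and otherwise let $q_1 = q_0$. We show that $q_1$ forces every
subset of $\mu$ to be of the form
$$
X^{\dot G} = \{ \xi < \mu : \exists r \in \dot G \ (r,\xi) \in X \}
$$
for some $X \in K$. Since $|K| = \mu^+$, it follows that $q_1$ forces $2^\mu = \mu^+$.

So let $(x_0,p_0) \le q_1$ and let $\dot a$ be a name for a subset of $\mu$. Fix a
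$\mu$-suitable $L^*$ containing these objects. Let $x = x_0 \cup \{a_{\delta_L}\}$ and
$p = p_0 \cup \{x\}$, which is graded by Lemma \ref{extend}(1). Let
$s = \{x, \langle K,K \rangle\}$ if $\nu < \kappa$, and $s = \{x\}$ otherwise. Then
$s \subseteq p \subseteq B(L)$. Apply Proposition \ref{uncountable} to $K^*$, with $\tau$
the identity, $c = L$, and $D = \emptyset$. We obtain $\sigma : S \to K$ and $x^*$.

The sets $L$ and $B(L)$ are members of $S$ of size $\mu$, so they are subsets of $S$.
Hence $n := \langle L, \sigma(L) \rangle$ is an exact pair, and $\tau_n$ agrees with
$\sigma$ on $L \cup B(L)$. By Proposition \ref{uncountable}(3), $n[r] \cup \{x^*\}$ is
graded for all graded $r$ with $s \subseteq r \subseteq B(L)$. By Lemma \ref{top},
$$
q_2 := (x^*, \ n[p] \cup \{x^*, n\})
$$
is a condition. It extends $(x_0,p_0)$, and it is anchored at $n$ because
$x \cup \sigma(x) \subseteq x^*$. Let
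$$
X = \{ (\sigma(r),\xi) : r \in \p \cap L, \ \xi < \mu, \ r \Vdash \xi \in \dot a \}.
$$
This is a subset of $K$ of size at most $\mu$, so $X \in K$.

Suppose that $\xi < \mu$ and $q \le q_2$ decides whether $\xi \in \dot a$. By
Lemma \ref{reflect}(1), there is $q' \in L$ making the same decision such that $q$ is
compatible with $\sigma(q')$. If $q' \Vdash \xi \in \dot a$, then
$\sigma(q') \Vdash \xi \in X^{\dot G}$. Otherwise $q'$ is incompatible with every
$r \in \p \cap L$ which forces $\xi \in \dot a$. By elementarity $\sigma(q')$ is
incompatible with each such $\sigma(r)$, so $\sigma(q') \Vdash \xi \notin X^{\dot G}$. By
density, $q_2$ forces that $\dot a = X^{\dot G}$.

Next let $\mu \le \kappa$ be singular. By the above, $\mu$ is a strong limit in the
extension. Using Proposition \ref{cover}, we have there
$2^\mu = \mu^{\cf(\mu)} \le (2^\mu)^V \cdot 2^{\cf(\mu)} = \mu^+$.
If $\mu = \kappa$ is regular, then by the chain condition there are only
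$\lambda^\kappa = \lambda$ nice names for subsets of $\mu$. If $\mu \ge \lambda$, there
are at most $(2^\lambda)^\mu = 2^\mu$ such names.
\end{proof}

\bigskip

It remains to extract the square sequence. Let $G$ be generic for $\p$, and work in
$V[G]$. Let $W$ be the set of first components of conditions in $G$. Then $W$ is directed
under inclusion. Any two members of $W$ belong to a common graded set, so $\subseteq$ and
$\sqsubseteq$ agree on $W$. Let $d = \bigcup \{ d_x : x \in W \}$. By
Lemma \ref{extend}(1), $d$ is unbounded in $\lambda$. Each $\gamma \in d$ has a well
defined pointer $t(\gamma)$ and label $l(\gamma)$.

For $\xi < \lambda$, define
$$
c_\xi = \{ \eta : \exists x \in W \ \forall y \in W \
(x \subseteq y \rightarrow \eta \in c^y_\xi) \}.
$$
Since $W$ is directed, the labels increase strictly along $c_\xi$. In particular
$\ot(c_\xi) \le \kappa$. By (\ref{pointer}),
\begin{equation}\label{limit}
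c_\xi \cap \gamma = c_{t(\gamma)} \cut l(\gamma) \quad \text{for all } \gamma \in c_\xi.
\end{equation}

\begin{lemma}\label{cofinal}
For each $\zeta \in d \cap \xi$ there is $\eta \in c_\xi$ with $\eta \ge \zeta$.
\end{lemma}

\begin{proof}
Let $\alpha = \min(d \setminus \xi)$. Then $c^x_\xi = c^x_\alpha$ for all $x \in W$.
Consider all $x \in W$ with $\zeta, \alpha \in d_x$, and all $\eta \in c^x_\alpha$ with
$\eta \ge \zeta$. For each such $x$, the ordinal $\max(d_x \cap \alpha)$ is a possible
value of $\eta$. Choose $x$ and $\eta$ so that $l(\eta)$ is least. If
$x \subseteq y \in W$, then $c^x_\alpha \preceq c^y_\alpha$, and so $\eta \in c^y_\alpha$
by minimality. Thus $\eta \in c_\xi$.
\end{proof}

\begin{proposition}\label{cohere}
If $\zeta \le \xi$ is a limit point of $c_\xi$, then $c_\xi \cap \zeta = c_\zeta$.
\end{proposition}

\begin{proof}
We use induction on $\xi$. If $c_\xi \subseteq \zeta$, then $d \cap [\zeta,\xi)$ is empty
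by Lemma \ref{cofinal}, and so $c_\xi = c_\zeta$. Otherwise fix $\gamma \in c_\xi$ with
$\gamma \ge \zeta$. By (\ref{limit}), $c_\xi \cap \gamma$ is an initial segment of
$c_{t(\gamma)}$. Since $c_\xi \cap \zeta$ is cofinal in $\zeta$, it follows that
$c_{t(\gamma)} \cap \zeta = c_\xi \cap \zeta$ and
$\zeta \le t(\gamma) \le \gamma < \xi$. Now apply the inductive hypothesis to $t(\gamma)$.
\end{proof}

Let $\langle \epsilon_\alpha : \alpha < \lambda \rangle$ enumerate the club of limit
points of $d$ below $\lambda$ in increasing order. For a limit ordinal $\alpha < \lambda$,
let
$$
D_\alpha = \{ \beta < \alpha : \epsilon_\beta \text{ is a limit point of }
c_{\epsilon_\alpha} \}.
$$
This set is closed in $\alpha$ and has order type at most $\kappa$. By
Lemma \ref{cofinal}, it is unbounded in $\alpha$ when $\cf(\alpha) > \omega$. Let
$C_\alpha = D_\alpha$ if $D_\alpha$ is unbounded in $\alpha$, and otherwise let $C_\alpha$
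be any cofinal subset of $\alpha$ of order type $\omega$.

Suppose that $\beta < \alpha$ is a limit point of $C_\alpha$. Then $C_\alpha = D_\alpha$,
and $D_\beta = D_\alpha \cap \beta$ by Proposition \ref{cohere}. This set is unbounded in
$\beta$, so $C_\beta = C_\alpha \cap \beta$. Since cardinals are preserved, the sets
$C_\alpha$ form a $\Box_\kappa$-sequence. This proves Theorem \ref{main}.

\section{Two Limitations}

Theorem \ref{main} has a hypothesis on cardinal arithmetic, and it gives the chain
condition only for regular $\kappa$. We show that neither restriction can simply be
dropped. The first proof adapts Krueger's argument on disjoint stationary sequences
\cite{mixed}, and the second adapts Shelah's argument on scales above a supercompact
cardinal (see \cite{cummings}).

\begin{proposition}
Under Martin's Maximum, no proper $\omega_2$-c.c.\ poset forces $\Box_{\omega_1}$.
\end{proposition}

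\begin{proof}
Friedman and Krueger \cite{fk} proved from Martin's Maximum that there are a stationary
set $T \subseteq \omega_2$ of ordinals of cofinality $\omega_1$ and pairwise disjoint
clubs $\mathcal A_\alpha \subseteq P_{\omega_1}(\alpha)$ for $\alpha \in T$. In a proper
$\omega_2$-c.c.\ extension, $T$ and each $\mathcal A_\alpha$ remain stationary. Suppose
that such an extension has a $\Box_{\omega_1}$-sequence $\langle C_\xi \rangle$. Fix
surjections $f_\eta : \omega_1 \to \eta + 1$ for $\eta < \omega_2$, and let
$X_\xi = \bigcup \{ f_\eta[\ot(C_\xi)] : \eta \in C_\xi \}$. For $\alpha \in T$, the sets
$X_\xi$, where $\xi < \alpha$ is a limit point of $C_\alpha$, form a club in
$P_{\omega_1}(\alpha)$. So $X_\xi \in \mathcal A_\alpha$ for some $\xi < \alpha$. By
Fodor's lemma one $\xi$ works for two values of $\alpha$, which contradicts disjointness.
\end{proof}

\begin{proposition}
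Assume GCH, let $\chi$ be supercompact, and let $\kappa = \chi^{+\omega}$. Then no proper,
cofinality preserving, $\kappa^+$-c.c.\ poset forces $\Box_\kappa$.
\end{proposition}

\begin{proof}
Fix a scale $\langle f_\beta : \beta < \kappa^+ \rangle$ in
$\prod_{k < \omega} \chi^{+k}$. By supercompactness, there are stationarily many
$M \prec H(\theta)$ containing the scale such that $\mu := M \cap \chi$ is an inaccessible
cardinal below $\chi$ and $\ot(M \cap \chi^{+j}) = \mu^{+j}$ for all $j \le \omega + 1$.
The set $T$ of the corresponding ordinals $\sup(M \cap \kappa^+)$ is stationary. In an
extension by a poset as in the statement, $T$ remains stationary by the chain condition.
The scale remains a scale, because countable sets of ordinals are covered by countable
ground model sets.

We use the standard fact that $\Box_\kappa$ implies that every scale is good
\cite{cummings}. That is, for all $\alpha$ of uncountable cofinality in some club, every
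cofinal subset of $\alpha$ has a cofinal subset $I$ such that $\beta \mapsto f_\beta(k)$
is strictly increasing on $I$ for all large $k$. If $\Box_\kappa$ holds in the extension,
apply this to some $\alpha = \sup(M \cap \kappa^+)$ in $T$ and the cofinal set
$M \cap \kappa^+$. We obtain an injection of a set of size $\mu^{+\omega+1}$ into
$M \cap \chi^{+k}$, which has size $\mu^{+k}$. This is a contradiction.
\end{proof}

We do not know whether, if the chain condition is given up, ZFC alone proves that
$\Box_\kappa$ can be forced with finite conditions and without collapsing cardinals for
every uncountable $\kappa$.

\begin{thebibliography}{99}

\bibitem{ak} D. Asper\'o and A. Karagila,
\emph{Methods in higher forcing axioms (workshop notes)}, arXiv:1912.02123.

\bibitem{am} D. Asper\'o and M. A. Mota,
\emph{Forcing consequences of PFA together with the continuum large},
Trans. Amer. Math. Soc. 367 (2015).

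\bibitem{as} D. Asper\'o and R. Schindler,
\emph{Martin's Maximum$^{++}$ implies Woodin's axiom $(*)$}, Ann. of Math. 193 (2021).

\bibitem{cummings} J. Cummings, \emph{Notes on singular cardinal combinatorics},
Notre Dame J. Formal Logic 46 (2005).

\bibitem{dd} G. Dolinar and M. D\v zamonja,
\emph{Forcing $\Box_{\omega_1}$ with finite conditions}, Ann. Pure Appl. Logic 164 (2013).

\bibitem{fk} S.-D. Friedman and J. Krueger,
\emph{Thin stationary sets and disjoint club sequences}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{gallart} C. Gallart Rodr\'iguez,
\emph{Side conditions of models of two types and high forcing axioms},
Ph.D. thesis, University of East Anglia, 2024.

\bibitem{gitik} M. Gitik, \emph{Short extenders forcings I}, J. Math. Log. 12 (2012).

\bibitem{hry} Y. Hayut, A. Rinot, and Z. You,
\emph{More notions of forcing add a square}, arXiv:2607.23637.

\bibitem{mixed} J. Krueger, \emph{Some applications of mixed support iterations},
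Ann. Pure Appl. Logic 158 (2009).

\bibitem{krueger} J. Krueger, \emph{Coherent adequate sets and forcing square},
Fund. Math. 224 (2014).

\bibitem{km} J. Krueger and M. A. Mota,
\emph{Coherent adequate forcing and preserving CH}, J. Math. Log. 15 (2015).

\bibitem{lm} C. Lambie-Hanson and P. Marun,
\emph{Preservation of some topological properties under forcing}, arXiv:2601.07624.

\bibitem{mitchell} W. Mitchell,
\emph{$I[\omega_2]$ can be the nonstationary ideal on $\mathrm{Cof}(\omega_1)$},
Trans. Amer. Math. Soc. 361 (2009).

\bibitem{neeman} I. Neeman,
\emph{Two applications of finite side conditions at $\omega_2$}, Arch. Math. Logic 56 (2017).

\bibitem{todor} S. Todor\v cevi\'c, \emph{Directed sets and cofinal types},
Trans. Amer. Math. Soc. 290 (1985).

\bibitem{velleman} D. Velleman, \emph{Simplified morasses}, J. Symbolic Logic 49 (1984).

\end{thebibliography}

\end{document}
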